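\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\BoxC}{\operatorname{Box}}
\newcommand{\Bor}{\operatorname{Bor}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The subgraphs of multiplicative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite connected graph is a subgraph of a multiplicative graph of bounded degree if and only if its box complex has coindex at most one. The multiplicative graph can be taken finite when the fundamental group is finite, virtually abelian or virtually free. It follows that finite multiplicative graphs can have arbitrarily large $\Z_2$-index, and need not be strongly multiplicative.
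\end{abstract}
\maketitle

\section{Introduction}

Write $G\to H$ if there is a graph homomorphism from $G$ to $H$, and let $G\times H$ be the tensor product, in which $(g,h)\sim(g',h')$ exactly when $g\sim g'$ and $h\sim h'$. A graph $M$ is \emph{multiplicative} if
$$G\times H\to M\quad\Longrightarrow\quad G\to M\ \text{ or }\ H\to M.$$

Hedetniemi's conjecture asserts that complete graphs are multiplicative, and the wider problem is to understand which graphs are. El-Zahar and Sauer \cite{ES} proved that $K_3$ is, and H\"aggkvist, Hell, Miller and Neumann Lara \cite{HHMN} extended this to odd cycles. Tardif \cite{T05} added the circular cliques $K_{p/q}$ with $p/q<4$, and Wrochna \cite{W17} the graphs without $4$-cycles. Tardif and Wrochna \cite{TW} added the graphs in which each edge lies in at most one $4$-cycle, and the third powers of graphs of girth greater than $12$. See \cite{DMSS,Zhu} for recent accounts. To our knowledge, every known example has a box complex of index at most one, and has the additional property that \cite{TW} calls strong multiplicativity. In the other direction, Shitov \cite{Sh} disproved Hedetniemi's conjecture, and Tardif \cite{T23} showed that it fails already for $K_4$. Raanes \cite{R} recently announced a disproof of the weak Hedetniemi conjecture, by mapping products of graphs of arbitrarily large chromatic number to Borsuk graphs on $S^2$. A multiplicative graph of finite chromatic number then cannot contain a homomorphic image of such a Borsuk graph. We show that this is the only subgraph it is forbidden to contain. Below, $\Pi(K)$ is the group of closed walks in $K$ modulo backtracks and $4$-cycles.

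\begin{thm}\label{main}
For a finite connected graph $K$ with at least one edge, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $K$ is an induced subgraph of a multiplicative graph of bounded degree.
\item $K$ maps to a multiplicative graph of finite chromatic number.
\item No Borsuk graph on $S^2$ maps to $K$; that is, the box complex of $K$ has coindex at most one.
\item No odd element $\gamma\in\Pi(K)$ satisfies $\gamma^2=1$.
\end{enumerate}
\end{thm}

By \cite{STW}, condition (3) also says that no generalized Mycielskian of an odd cycle maps to $K$. The graph in (1) is explicit but may be infinite. It is finite whenever a finite group witnesses (4).

\begin{thm}\label{finite}
Let $K$ be as above. If there is a homomorphism $\rho$ from $\Pi(K)$ to a finite group with $\rho(\gamma)^2\neq1$ for all odd $\gamma$, then $K$ is an induced subgraph of a finite multiplicative graph.

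If $\Pi(K)$ is finite, virtually abelian or virtually free, then $K$ is a subgraph of a finite multiplicative graph if and only if its box complex has coindex at most one.
\end{thm}

The second statement covers, for example, all connected Cayley graphs of finite abelian groups, for which $\Pi(K)$ is abelian \cite{KS}. The graphs we construct differ from the known examples in both of the respects mentioned above.

\begin{thm}\label{new}
\begin{enumerate}[\rm(i)]
\item For every $m$ there is a finite connected multiplicative graph whose box complex has index at least $m$.
\item There is a finite multiplicative graph that is not strongly multiplicative.
\end{enumerate}
\end{thm}

Box complexes of multiplicative graphs are multiplicative $\Z_2$-spaces \cite{M19,W19}, so (i) also gives multiplicative $\Z_2$-spaces of arbitrarily large index.

Our main contribution is the construction behind (4)$\Rightarrow$(1). The implication (2)$\Rightarrow$(3) rests on the statement announced in \cite{R}. The proof given there uses an equivariant map that does not exist (Remark \ref{gap}), so we include a corrected proof. We do not characterize the multiplicative graphs themselves, and we do not know whether the graph in (1) can be taken finite for every $K$.

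We begin with the facts about walks and group actions that the two constructions use.

\section{Preliminaries}

Graphs are undirected, may be infinite, and have no loops unless we say so. We take $V(K_2)=\{0,1\}$. Concatenation of walks is written as a product, and $c^{-1}$ is the reverse of $c$. A walk is \emph{odd} if it has an odd number of steps.

Two walks are \emph{homotopic} if they are related by a sequence of moves
$$(\dots,x,y,x,\dots)\leftrightarrow(\dots,x,\dots),\qquad(\dots,x,y,z,\dots)\leftrightarrow(\dots,x,y',z,\dots).$$
For a connected graph $K$, the homotopy classes of closed walks at a base vertex form a group $\Pi(K)$, which is finitely generated if $K$ is finite. This is the $2$-fundamental group of Matsushita \cite{M17}, and it was applied to multiplicativity in \cite{W17,TW}. The moves preserve parity, so each element of $\Pi(K)$ is odd or even. An \emph{odd involution} is an odd $\gamma$ with $\gamma^2=1$.

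It is convenient to record homomorphisms out of $\Pi(K)$ on the edges of $K$.

\begin{defn}
A \emph{voltage} on $K$ with values in a group $\Gamma$ assigns an element $\omega(x,y)\in\Gamma$ to each ordered pair of adjacent vertices, so that $\omega(y,x)=\omega(x,y)^{-1}$ and $\omega(c)=1$ for every closed walk $c$ of length $4$. Here $\omega(c)$ is the ordered product over the steps of $c$. A voltage is \emph{admissible} if $\omega(c)^2\neq1$ for every odd closed walk $c$.
\end{defn}

Homotopic walks have the same voltage.

\begin{lem}\label{voltage}
Let $K$ be connected, and let $\rho:\Pi(K)\to\Gamma$ be a homomorphism with $\rho(\gamma)^2\neq1$ for all odd $\gamma$. Then $K$ has an admissible voltage with values in $\Gamma$.
\end{lem}

\begin{proof}
Choose a walk $P_x$ from the base vertex to each vertex $x$, and put $\omega(x,y)=\rho(P_x\,(x,y)\,P_y^{-1})$. A closed walk $c$ at $x$ has $\omega(c)=\rho(P_xcP_x^{-1})$. The class of $P_xcP_x^{-1}$ is trivial if $c$ has length $4$, and is odd if $c$ is odd.
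\end{proof}

The \emph{box complex} $\BoxC(K)$ is the simplicial complex whose simplices are the subsets of the sets $(A\times\{0\})\cup(B\times\{1\})$, where $A,B\subset V(K)$ are nonempty and every vertex of $A$ is adjacent to every vertex of $B$. Exchanging $0$ and $1$ is a free $\Z_2$ action. The \emph{index} of a free $\Z_2$-space is the least $d$ such that it maps equivariantly to the antipodal sphere $S^d$. Its \emph{coindex} is the largest $d$ such that $S^d$ maps equivariantly to it. Homomorphisms of graphs induce equivariant maps of box complexes. A walk in $K$ lifts to $K\times K_2$ and so gives a path in $\BoxC(K)$. Homotopic walks give homotopic paths, since each move takes place inside one simplex.

The \emph{Borsuk graph} $\Bor(\ep)$ has vertex set $S^2$, with $u\sim v$ if $\|u+v\|<\ep$.

\begin{thm}[Simonyi and Tardos \cite{ST}]\label{ST}
For a finite graph $K$, the coindex of $\BoxC(K)$ is at least $2$ if and only if $\Bor(\ep)\to K$ for some $\ep>0$.
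\end{thm}

\begin{lem}\label{involution}
If $K$ is finite and connected and $\Pi(K)$ has an odd involution, then $\Bor(\ep)\to K$ for some $\ep>0$.
\end{lem}

\begin{proof}
Let $c$ be an odd closed walk with $c^2$ homotopic to a trivial walk. The lift of $c^2$ is a null-homotopic equivariant map $S^1\to\BoxC(K)$. Extend it over the upper hemisphere of $S^2$, and over the lower one by equivariance. Now apply Theorem \ref{ST}.
\end{proof}

We also need two facts about cyclic group actions. The first is the lower bound for generalized Borsuk graphs used in \cite{R}. For odd $m$ we regard $S^m$ as the unit sphere of $\C^{(m+1)/2}$.

\begin{lem}\label{large}
Let $p$ be prime, let $\zeta$ be a primitive $p$th root of unity, let $m\geq Np$ be odd, and let $\delta>0$. In every coloring of $S^m$ with $N$ colors there are points $x,y$ of the same color with $\|y-\zeta x\|<\delta$.
\end{lem}

\begin{proof}
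We may assume that every color is used. Let $f:S^m\to\R^N$ record the distances to the color classes. Suppose that the tuple $(f(x),f(\zeta x),\dots,f(\zeta^{p-1}x))$ never lies on the diagonal of $(\R^N)^p$. Projecting away from the diagonal and normalizing gives a $\Z_p$-equivariant map from $S^m$ to a free $\Z_p$-sphere of dimension $N(p-1)-1<m$. This contradicts Dold's theorem \cite{D}, which forbids equivariant maps from a $k$-connected complex to a free complex of dimension at most $k$. So $f(x)=f(\zeta x)$ for some $x$, and $\zeta x$ is at distance $0$ from the color class of $x$.
\end{proof}

The second goes back to Conner and Floyd \cite{CF}.

\begin{lem}\label{S3}
Let $\zeta$ and $\xi$ be roots of unity of distinct prime orders $p$ and $q$. For every odd $m$ there is a continuous map $F=(F_1,F_2):S^m\times S^m\to S^3\subset\C^2$ such that
$$F(\zeta^sx,\xi^ty)=(\zeta^sF_1(x,y),\,\xi^tF_2(x,y))\qquad\text{for all }s,t\in\Z.$$
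\end{lem}

\begin{proof}
Let $\Z_p\times\Z_q$ act on $S^3$ as on the right-hand side. Choose positive integers $a\equiv1$, $b\equiv0\pmod p$ with $a\equiv0$, $b\equiv1\pmod q$. The normalization of $(z_1,z_2)\mapsto(z_1^a,z_2^b)$ is an equivariant self-map of $S^3$, and its degree $ab$ is divisible by $pq$. The action preserves orientation and has a free orbit. By altering the map on the $pq$ translates of a small ball, we can therefore change its degree by any multiple of $pq$. This gives a null-homotopic equivariant map $g:S^3\to S^3$.

The action on $S^m\times S^m$ is free, and we build $F$ over the skeleta of an equivariant cell structure. If $f$ is equivariant on the $k$-skeleton, then $g\circ f$ is null-homotopic on the boundary of every $(k+1)$-cell. So $g\circ f$ extends over one cell in each orbit, and over the others by equivariance.
\end{proof}

\section{Construction of Multiplicative Graphs}

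Throughout this section $K$ is a finite graph with at least one edge, and $\omega$ is an admissible voltage on $K$ with values in a group $\Gamma$.

\begin{defn}\label{defM}
The graph $M(K,\omega)$ has as vertices the triples $(x,y,e)$, where $x,y\in V(K)$ and $e:\Gamma\times\Gamma\to\{\pm1\}$ is any function. We put $(x,y,e)\sim(x',y',e')$ if $x\sim y'$, $y\sim x'$ and
$$e'\bigl(\beta\,\omega(y,x'),\ \alpha\,\omega(x,y')\bigr)=-e(\alpha,\beta)\qquad\text{for all }\alpha,\beta\in\Gamma.$$
\end{defn}

The map $(\alpha,\beta)\mapsto(\beta\,\omega(y,x'),\alpha\,\omega(x,y'))$ is a bijection, and its inverse is the same map with the primed and unprimed vertices exchanged. So adjacency is symmetric, and a neighbor of $(x,y,e)$ is determined by $x'$ and $y'$. Hence $M(K,\omega)$ has maximum degree at most $|V(K)|^2$, and it is finite if $\Gamma$ is. It has no loops: at a loop we would have $x\sim y$, and the pair $(\alpha,\beta)=(1,\omega(x,y))$ would be fixed by the bijection.

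We first describe the graphs that map to $M(K,\omega)$. Let $\psi:G\times K_2\to K$ be a homomorphism, and write $x_g=\psi(g,0)$ and $y_g=\psi(g,1)$. A walk $c=(g_0,g_1,g_2,\dots)$ in $G$ gives two walks in $K$,
$$\psi_0(c)=(x_{g_0},y_{g_1},x_{g_2},\dots),\qquad\psi_1(c)=(y_{g_0},x_{g_1},y_{g_2},\dots).$$
If $c$ is odd and closed, put
$$\langle\psi,c\rangle=\omega(\psi_0(c^2))=\omega(\psi_0(c))\,\omega(\psi_1(c)).$$
Call $\psi$ \emph{good} if $\langle\psi,c\rangle\neq1$ for every odd closed walk $c$ in $G$.

\begin{lem}\label{good}
A graph $G$ maps to $M(K,\omega)$ if and only if there is a good homomorphism $G\times K_2\to K$. Moreover, $K$ is an induced subgraph of $M(K,\omega)$.
\end{lem}

\begin{proof}
Given $\psi:G\times K_2\to K$, define a graph $G_\psi$ on $V(G)\times\Gamma\times\Gamma$ by
$$(g,\alpha,\beta)\sim\bigl(g',\ \beta\,\omega(y_g,x_{g'}),\ \alpha\,\omega(x_g,y_{g'})\bigr)\qquad\text{whenever }g\sim g'.$$
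By Definition \ref{defM}, a homomorphism $g\mapsto(x_g,y_g,e_g)$ from $G$ to $M(K,\omega)$ consists of a homomorphism $\psi$ together with a proper $2$-coloring $(g,\alpha,\beta)\mapsto e_g(\alpha,\beta)$ of $G_\psi$. It is therefore enough to show that $G_\psi$ is bipartite exactly when $\psi$ is good.

Every odd closed walk in $G_\psi$ is a lift of an odd closed walk $c$ in $G$. The lift of $c$ that starts at $(g,\alpha,\beta)$ ends at
$$\bigl(g,\ \beta\,\omega(\psi_1(c)),\ \alpha\,\omega(\psi_0(c))\bigr).$$
It is closed when $\beta=\alpha\,\omega(\psi_0(c))$ and $\alpha=\beta\,\omega(\psi_1(c))$. These equations have a solution if and only if $\langle\psi,c\rangle=1$, which proves the first claim.

For the second, the projection $\psi:K\times K_2\to K$ has $\langle\psi,c\rangle=\omega(c)^2$, so it is good. It gives a homomorphism of the form $x\mapsto(x,x,e_x)$, which is injective and preserves non-adjacency.
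\end{proof}

Let $\Lat$ be the graph on $\{(s,t)\in\Z^2:s\equiv t\pmod 2\}$ with $(s,t)\sim(s\pm1,t\pm1)$ for all four choices of signs. It is a rotated square grid, so two walks in $\Lat$ with the same ends are homotopic. The next proof uses this to split a diagonal walk in a product into a horizontal and a vertical part, as in \cite{ES,HHMN,W17}. Those papers go on to turn a map from $G\times K_2$ into a map from $G$ to the same target. Lemma \ref{good} makes that step unnecessary here.

\begin{thm}\label{mult}
The graph $M=M(K,\omega)$ is multiplicative.
\end{thm}

\begin{proof}
Suppose that $G\times H\to M$ while neither $G$ nor $H$ maps to $M$. Passing to components, we may assume that $G$ and $H$ are connected. Each has an edge, so fix edges $g_0g_1$ of $G$ and $h_0h_1$ of $H$. By Lemma \ref{good} there is a good homomorphism $\psi:G\times H\times K_2\to K$. Define homomorphisms $\psi':G\times K_2\to K$ and $\psi'':H\times K_2\to K$ by
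$$\psi'(g,i)=\psi(g,h_i,i),\qquad\psi''(h,i)=\psi(g_i,h,i).$$
By Lemma \ref{good} neither is good. So there are odd closed walks $c$ in $G$ and $d$ in $H$ with $\langle\psi',c\rangle=\langle\psi'',d\rangle=1$.

If $Q$ is a walk ending at the first vertex of $c$, then $\langle\psi',QcQ^{-1}\rangle$ is conjugate to $\omega(\psi'_0(c))\,\omega(\psi'_1(c))$ or to $\omega(\psi'_1(c))\,\omega(\psi'_0(c))$, so it is also trivial. We may therefore assume that $c=(g_0,g_1,\dots,g_m)$ begins with the chosen edge, and likewise that $d=(h_0,h_1,\dots,h_n)$. Here $m$ and $n$ are odd. Extend both sequences periodically to all integer indices, and define a homomorphism
$$\phi:\Lat\to K,\qquad\phi(s,t)=\psi(g_s,h_t,s\bmod2).$$
It is invariant under translation by $(2m,0)$ and by $(0,2n)$.

The image of the walk $(s,s\bmod2)$, $0\leq s\leq2m$, is $\psi'_0(c^2)$. The image of the walk $(t\bmod2,t)$, $0\leq t\leq2n$, is $\psi''_0(d^2)$. Both images have trivial voltage. Following $n$ translates of the first walk and then $m$ translates of the second leads from $(0,0)$ to $(2mn,2mn)$. This route is homotopic to the diagonal walk $(s,s)$, $0\leq s\leq2mn$, so the image of the diagonal has trivial voltage too. But that image is $\psi_0(u^2)$, where $u=((g_s,h_s))_{0\leq s\leq mn}$ is an odd closed walk in $G\times H$. This contradicts the choice of $\psi$.
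\end{proof}

The next lemma supplies a finite group $\Gamma$ in the cases named in Theorem \ref{finite}.

\begin{lem}\label{quotient}
Let $K$ be connected, and suppose that $\Pi=\Pi(K)$ is virtually abelian or virtually free and has no odd involution. Then there is a homomorphism $\rho$ from $\Pi$ to a finite group with $\rho(\gamma)^2\neq1$ for all odd $\gamma$.
\end{lem}

\begin{proof}
Choose a normal subgroup $N$ of finite index that consists of even elements and is free abelian or free. Let $N^2$ be the subgroup generated by the squares in $N$. It is normal in $\Pi$, and it has finite index because $N$ is finitely generated. We show that $\rho:\Pi\to\Pi/N^2$ works. Suppose that $\gamma$ is odd and $\gamma^2\in N^2$.

If $N$ is free abelian, then $\gamma^2=v^2$ for some $v\in N$. The elements $\gamma v\gamma^{-1}$ and $v$ of $N$ have the same square, so they are equal. Then $\gamma v^{-1}$ is an odd involution, a contradiction.

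If $N$ is free, consider the subgroup $N\cup\gamma N$. A nontrivial torsion element in it would be an odd involution. So it is torsion-free and virtually free, and hence free by Stallings' theorem \cite{Sta}. Parity therefore lifts to a homomorphism from this subgroup to $\Z_4$. The lift vanishes on $N^2$ and sends $\gamma^2$ to $2$, again a contradiction.
\end{proof}

In general $M(K,\omega)$ is disconnected. For $\Gamma=\Z_4$ there is a much smaller connected model. A voltage in $\Z_4$ with values $\pm1$ is simply an orientation in which every $4$-cycle has an even number of edges in each direction. Such a voltage is always admissible.

\begin{lem}\label{Z4}
Let $K$ be connected and not bipartite, and let $\omega$ be a voltage in $\Z_4$ with values $\pm1$. Define $M'$ on $V(K)\times V(K)\times\{\pm1\}$ by
$$(x,y,e)\sim(x',y',e')\iff x\sim y',\quad y\sim x',\quad ee'=\omega(x,y')\cdot\omega(y,x'),$$
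where the products are products of signs. Then $M'$ is connected and multiplicative, and $K\to M'$.
\end{lem}

\begin{proof}
The map $x\mapsto(x,x,1)$ is a homomorphism $K\to M'$. Any two vertices of $K$ are joined by walks of every large length, and $(x,y,1)\sim(x,y,-1)$ whenever $x\sim y$. So $M'$ is connected.

By Theorem \ref{mult} it remains to show that the same graphs $G$ map to $M'$ and to $M(K,\omega)$. We may assume that $G$ is connected and not bipartite. Given $\psi:G\times K_2\to K$, give each edge $gg'$ the sign $\omega(x_g,y_{g'})\cdot\omega(y_g,x_{g'})$. A positive step of $c$ contributes $2$ to $\langle\psi,c\rangle\in\Z_4$, and a negative step contributes $0$. Thus $\psi$ is good if and only if every odd closed walk has an even number of negative steps. Appending an odd closed walk shows that all even closed walks then have this property as well. So $\psi$ is good if and only if there are signs $e_g$ such that each edge $gg'$ has sign $e_ge_{g'}$. This says that $g\mapsto(x_g,y_g,e_g)$ is a homomorphism to $M'$, and Lemma \ref{good} finishes the proof.
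\end{proof}

\begin{proof}[Proof of Theorem \ref{new}(i)]
Give $\R P^{2m-1}=S^{2m-1}/\{\pm1\}$ the free involution induced by multiplication by $i$, where $m\geq2$. Its index is at least $m$ \cite{Sto}. Every finite free $\Z_2$-complex is equivariantly homotopy equivalent to the box complex of a finite graph \cite{Cs,Ziv}. Let $K$ be such a graph for $\R P^{2m-1}$, without isolated vertices. As its box complex is connected, $K$ is connected and not bipartite.

Closed walks in $K$ give loops in $\BoxC(K)/\Z_2$, whose fundamental group is $\Z_4$. This defines a homomorphism $\rho:\Pi(K)\to\Z_4$. It preserves parity, because the loop of a closed walk lifts to a loop in $\BoxC(K)$ exactly when the walk is even. If the walks $P_x$ in Lemma \ref{voltage} are chosen even, the resulting voltage takes only the values $\pm1$. Lemma \ref{Z4} gives a finite connected multiplicative graph $M'$ with $K\to M'$, and so $\BoxC(M')$ has index at least $m$.
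\end{proof}

Following \cite{TW}, a graph $M$ is \emph{strongly multiplicative} if for all connected graphs $G,H$ and odd cycles $C\subset G$, $C'\subset H$, the existence of a homomorphism $(G\times C')\cup(C\times H)\to M$ implies $G\to M$ or $H\to M$.

\begin{proof}[Proof of Theorem \ref{new}(ii)]
Let $C$ be the cycle on $0,1,2,3,4$. Let $P$ be obtained from $C$ by adding a vertex $o$ that has a loop and is adjacent to $0$. Let $K$ be the union of the subgraphs $P\times C$ and $C\times P$ of $P\times P$. It has no loops, and none of its edges joins a vertex $(o,y)$ to a vertex $(x,o)$.

Let $D$ be the dihedral group of order $8$, generated by involutions $r_1,r_2$ with $r_1r_2$ of order $4$. On the steps of $P$ put $\theta(4,0)=1$, $\theta(0,4)=-1$, and $\theta=0$ otherwise. To a step of $K$ from $(x,y)$ to $(x',y')$ assign
$$\omega=(\theta(x,x'),\,\theta(y,y'),\,r)\in\Z_4\times\Z_4\times D,$$
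where $r=r_1$ if $x=x'=o$, $r=r_2$ if $y=y'=o$, and $r=1$ otherwise. Deleting the loop and the edge $\{4,0\}$ from $P$ leaves a tree. So for a closed walk in $P$, the sum of $\theta$ plus the number of loop steps has the same parity as the length.

A closed walk of length $4$ in $K$ is too short to wind around $C$, so both of its $\theta$-sums vanish, and it has an even number of loop steps in each coordinate. It cannot have loop steps in both coordinates, since it would then pass directly from some $(o,y)$ to some $(x,o)$. So $\omega$ is a voltage. Now consider an odd closed walk. If one of its $\theta$-sums is odd, its voltage has order $4$. Otherwise it uses each of $r_1$ and $r_2$ an odd number of times, so its component in $D$ is $(r_1r_2)^{\pm1}$, which has order $4$. Thus $\omega$ is admissible, and $M=M(K,\omega)$ is a finite multiplicative graph containing $K$.

Let $G$ consist of $C$ and a clique on $\chi(M)+1$ vertices, joined by one edge at $0$. Collapsing the clique to $o$ is a homomorphism $G\to P$, and it induces
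$$(G\times C)\cup(C\times G)\to K\to M.$$
Since $G\not\to M$, the graph $M$ is not strongly multiplicative.
\end{proof}

\section{Construction of Counterexamples}

We now show that Borsuk graphs really are an obstruction. The idea of Raanes \cite{R} is to take spheres with free actions of two cyclic groups of coprime order, and to map their product equivariantly to a sphere of small dimension. We follow this idea, but with a different target.

\begin{rem}\label{gap}
The target in \cite{R} is $S^2$, on which $\Z_2$ acts by a reflection and $\Z_p$ acts by rotations about the axis normal to the mirror. For an odd prime $p$ and odd $m\geq5$, there is no equivariant map $f:S^m\times S^m\to S^2$ as required there. Indeed, the pullback of $TS^2$ under $f(x,\cdot)$ would descend to an oriented plane bundle on the lens space $S^m/\Z_p$, with an Euler class $e(x)\in H^2\cong\Z_p$. This class is independent of $x$ because $S^m$ is connected. Also $e(-x)=-e(x)$, because the reflection reverses orientation. So $e(x)=0$. But the bundle is stably isomorphic to the flat plane bundle defined by the rotations, whose Euler class $u$ generates $H^2$. Comparing first Pontryagin classes gives $e(x)^2=u^2\neq0$.
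\end{rem}

We use the map to $S^3$ from Lemma \ref{S3}, and remove the extra dimension by a local rule that chooses between two partial maps from $S^3$ to $S^2$. Put $w_*=(1,1)/\sqrt2$, and for $w=(z_1,z_2)\in S^3\subset\C^2$ define
$$b(w)=\max\bigl\{0,\ \tfrac1{10}-\|w-w_*\|,\ \tfrac1{10}-\|w+w_*\|\bigr\},\qquad\lambda(w)=|z_1|-|z_2|.$$
For $\sigma=\pm1$ and $\eta\geq0$ let
$$Z_\sigma(\eta)=\{w\in S^3:\ b(w)=0\ \text{ or }\ \sigma\lambda(w)\geq-2\eta\}.$$

\begin{lem}\label{twomaps}
For every $\ep>0$ there are $\eta\in(0,\frac1{10})$ and maps $\Phi_\sigma:Z_\sigma(\eta)\to S^2$ for $\sigma=\pm1$ with the following properties. The two maps agree wherever $b=0$. If $w,w'\in Z_\sigma(\eta)$ and $\|w+w'\|<2\eta$, then $\|\Phi_\sigma(w)+\Phi_\sigma(w')\|<\ep$.
\end{lem}

\begin{proof}
Consider the odd continuous map $\Psi_\sigma:S^3\to\R^3$ given by
$$\Psi_\sigma(w)=\bigl(\im z_1,\ \im z_2,\ \re(z_1-z_2)+\sigma\,b(w)\re(z_1+z_2)\bigr).$$
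We claim that it has no zero on $Z_\sigma(0)$. At a zero, $z_1$ and $z_2$ are real. If $b(w)=0$, then $z_1=z_2$ and so $w=\pm w_*$, contradicting $b(w)=0$. If $b(w)>0$, then $z_1$ and $z_2$ have the same sign. The third coordinate is then, up to sign, $\sigma\lambda(w)+b(w)(|z_1|+|z_2|)$, which is positive. This proves the claim.

The compact sets $Z_\sigma(\eta)$ decrease to $Z_\sigma(0)$ as $\eta\to0$. So there is $\eta_0>0$ such that, for both signs, $\Psi_\sigma$ has no zero on $Z_\sigma(\eta_0)$. On this symmetric compact set $\Phi_\sigma=\Psi_\sigma/\|\Psi_\sigma\|$ is odd and uniformly continuous, so any small enough $\eta\leq\eta_0$ works.
\end{proof}

To give the rule room to operate, we pass to iterated arc graphs, which Poljak and R\"odl \cite{PR} introduced into the study of products.

\begin{thm}\label{products}
For every $\ep>0$ and every $n$ there are finite graphs $G$ and $H$ with $\chi(G),\chi(H)>n$ and $G\times H\to\Bor(\ep)$.
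\end{thm}

\begin{proof}
Take $\eta$ and $\Phi_{\pm1}$ from Lemma \ref{twomaps}, and choose odd primes $p<q$ with $\pi/p<\eta$. The numbers $\zeta=-e^{\pi i/p}$ and $\xi=-e^{\pi i/q}$ have orders $p$ and $q$, and both are within $\eta$ of $-1$. Put $N_0=n$ and $N_{j+1}=2^{N_j}$, and choose an odd $m\geq qN_{2q}$. Let $F$ be as in Lemma \ref{S3}. Choose $\delta\in(0,1)$ so that moving each argument of $F$ by at most $q\delta$ changes its value by less than $\eta$.

\smallskip
\emph{The two graphs.} The vertices of $G$ are the sequences $x=(x_{-q},\dots,x_q)$ in $S^m$ with $\|x_{s+1}-\zeta x_s\|<\delta$ for $-q\leq s<q$. Two sequences are adjacent if they can be named $x$ and $x'$ so that $x'_s=x_{s+1}$ for $-q\leq s<q$. Define $H$ in the same way, with $\xi$ in place of $\zeta$.

Suppose that $G$ has a proper $n$-coloring. Color each sequence that is one term shorter by the set of colors of its extensions on the right. If $(v_0,\dots,v_{j+1})$ is one of the longer sequences, its color belongs to the set assigned to $(v_0,\dots,v_j)$, but not to the set assigned to $(v_1,\dots,v_{j+1})$. So the new coloring is proper, and it uses at most $2^n$ colors. After $2q$ such steps we have a coloring of $S^m$ with $N_{2q}$ colors in which $v$ and $v'$ have different colors whenever $\|v'-\zeta v\|<\delta$. This contradicts Lemma \ref{large}. So $\chi(G)>n$, and likewise $\chi(H)>n$. By the De Bruijn--Erd\H{o}s theorem \cite{BE}, both graphs have finite subgraphs of chromatic number greater than $n$. It therefore suffices to map $G\times H$ to $\Bor(\ep)$.

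\smallskip
\emph{The local rule.} A vertex $(x,y)$ of $G\times H$ determines an array $w(s,t)=F(x_s,y_t)$, indexed by the points $(s,t)\in\Lat$ with $|s|,|t|\leq q$. Write $w(0,0)=(z_1,z_2)$. Since $\|x_s-\zeta^sx_0\|\leq q\delta$ and $\|y_t-\xi^ty_0\|\leq q\delta$, we have
\begin{equation}\label{drift}
\|w(s,t)-(\zeta^sz_1,\xi^tz_2)\|<\eta.
\end{equation}

If $b(w(0,0))=0$, put $\sigma(x,y)=1$. Otherwise, define the \emph{cluster} of $(x,y)$ to be the component of the origin in the subgraph of $\Lat$ induced on the points with $b(w(s,t))>0$. We claim that the cluster lies in the box $|s|<\frac{p-1}2$, $|t|<\frac{q-1}2$. Indeed, for $s=\pm\frac{p-1}2$ we have $|\im\zeta^s|\geq\frac{\sqrt3}2$, and $z_1$ is within $\frac1{10}$ of $\pm\frac1{\sqrt2}$. So $|\im(\zeta^sz_1)|>\frac12$, and \eqref{drift} gives $b(w(s,t))=0$ for all $t$. The same argument applies to $t=\pm\frac{q-1}2$, which proves the claim. Put $\sigma(x,y)=1$ if $\lambda(w(s,t))\geq0$ at some point of the cluster, and $\sigma(x,y)=-1$ otherwise.

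By \eqref{drift}, $|\lambda(w(s,t))-\lambda(w(0,0))|<2\eta$ throughout the array. So in every case $w(0,0)\in Z_{\sigma(x,y)}(\eta)$, and we may define
$$\phi(x,y)=\Phi_{\sigma(x,y)}(w(0,0))\in S^2.$$

\smallskip
\emph{Adjacent vertices.} Let $(x',y')\sim(x,y)$ have array $w'$. There are $j,k\in\{\pm1\}$ such that $w'(s,t)=w(s+j,t+k)$ wherever both sides are defined. By \eqref{drift},
$$\|w(0,0)+w'(0,0)\|<\eta+\|((1+\zeta^j)z_1,(1+\xi^k)z_2)\|<2\eta.$$
Suppose first that $b$ is positive at both $w(0,0)$ and $w'(0,0)$. Then $(j,k)$ lies in the cluster of $(x,y)$. By the claim, both clusters and all their neighbors lie in the region where the arrays overlap. So the two clusters are translates of each other and carry the same values, and $\sigma(x,y)=\sigma(x',y')$. If instead $b$ vanishes at one of the two points, then $\Phi_1$ and $\Phi_{-1}$ are both defined and equal there, so we may compute $\phi$ at that vertex using the sign of the other. In both cases Lemma \ref{twomaps} gives $\|\phi(x,y)+\phi(x',y')\|<\ep$. Thus $\phi$ is a homomorphism to $\Bor(\ep)$.
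\end{proof}

Since $\Bor(\ep)$ is $4$-colorable for small $\ep$, this confirms the theorem stated in \cite{R}. We can now assemble the main results.

\begin{proof}[Proof of Theorem \ref{main}]
The two forms of (3) agree by Theorem \ref{ST}. Graphs of bounded degree have finite chromatic number, so (1) implies (2). Suppose that $K\to M$, where $M$ is multiplicative and $\chi(M)=n$ is finite. If $\Bor(\ep)\to K$, then Theorem \ref{products} gives $G\times H\to M$ with $\chi(G),\chi(H)>n$, which is impossible. So (2) implies (3). Lemma \ref{involution} shows that (3) implies (4). Finally, assume (4). Applying Lemma \ref{voltage} to the identity of $\Pi(K)$ gives an admissible voltage $\omega$. The graph $M(K,\omega)$ has bounded degree, contains $K$ as an induced subgraph by Lemma \ref{good}, and is multiplicative by Theorem \ref{mult}. This is (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
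Given $\rho$, Lemma \ref{voltage} provides an admissible voltage $\omega$ in a finite group. Then $M(K,\omega)$ is finite, and the first statement follows from Lemma \ref{good} and Theorem \ref{mult}. In the second statement, necessity is the implication (2)$\Rightarrow$(3) of Theorem \ref{main}. For sufficiency, (3)$\Rightarrow$(4) shows that $\Pi(K)$ has no odd involution, so Lemma \ref{quotient} supplies $\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} N.~G. de Bruijn and P.~Erd\H{o}s, A colour problem for infinite graphs and a problem in the theory of relations, \emph{Indag. Math.} 13 (1951).

\bibitem{CF} P.~E. Conner and E.~E. Floyd, On the construction of periodic maps without fixed points, \emph{Proc. Amer. Math. Soc.} 10 (1959), 354--360.

\bibitem{Cs} P.~Csorba, Homotopy types of box complexes, \emph{Combinatorica} 27 (2007), 669--682.

\bibitem{DMSS} S.~S. Das, M.~M\"uhlenthaler, S.~Sen and T.~Suzan, On multiplicativity of directed graphs, arXiv:2607.12506 (2026).

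\bibitem{D} A.~Dold, Simple proofs of some Borsuk--Ulam results, \emph{Contemp. Math.} 19 (1983), 65--69.

\bibitem{ES} M.~El-Zahar and N.~Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \emph{Combinatorica} 5 (1985), 121--126.

\bibitem{HHMN} R.~H\"aggkvist, P.~Hell, D.~J. Miller and V.~Neumann Lara, On multiplicative graphs and the product conjecture, \emph{Combinatorica} 8 (1988), 63--74.

\bibitem{KS} M.~Krebs and M.~Sankar, Abelian groups without 3-chromatic Cayley graphs, \emph{J. Combin. Theory Ser. B} 179 (2026), 205--218.

\bibitem{M17} T.~Matsushita, Fundamental groups of neighborhood complexes, \emph{J. Math. Sci. Univ. Tokyo} 24 (2017), 321--353.

\bibitem{M19} T.~Matsushita, $\Z_2$-indices and Hedetniemi's conjecture, arXiv:1710.05290 (2017).

\bibitem{PR} S.~Poljak and V.~R\"odl, On the arc-chromatic number of a digraph, \emph{J. Combin. Theory Ser. B} 31 (1981), 190--198.

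\bibitem{R} S.~Raanes, Counterexamples to the weak Hedetniemi Conjecture, arXiv:2608.07818 (2026).

\bibitem{Sh} Y.~Shitov, Counterexamples to Hedetniemi's conjecture, \emph{Ann. of Math.} 190 (2019), 663--667.

\bibitem{STW} G.~Simons, C.~Tardif and D.~Wehlau, Generalised Mycielski graphs and bounds on chromatic numbers, arXiv:1601.04642 (2016).

\bibitem{ST} G.~Simonyi and G.~Tardos, Local chromatic number, Ky Fan's theorem, and circular colorings, \emph{Combinatorica} 26 (2006), 587--626.

\bibitem{Sta} J.~R. Stallings, On torsion-free groups with infinitely many ends, \emph{Ann. of Math.} 88 (1968), 312--334.

\bibitem{Sto} S.~Stolz, The level of real projective spaces, \emph{Comment. Math. Helv.} 64 (1989), 661--674.

\bibitem{T05} C.~Tardif, Multiplicative graphs and semi-lattice endomorphisms in the category of graphs, \emph{J. Combin. Theory Ser. B} 95 (2005), 338--345.

\bibitem{T23} C.~Tardif, The chromatic number of the product of 5-chromatic graphs can be 4, \emph{Combinatorica} 43 (2023), 1067--1073.

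\bibitem{TW} C.~Tardif and M.~Wrochna, Hedetniemi's conjecture and strongly multiplicative graphs, \emph{SIAM J. Discrete Math.} 33 (2019); arXiv:1808.04778.

\bibitem{W17} M.~Wrochna, Square-free graphs are multiplicative, \emph{J. Combin. Theory Ser. B} 122 (2017), 479--507.

\bibitem{W19} M.~Wrochna, On inverse powers of graphs and topological implications of Hedetniemi's conjecture, \emph{J. Combin. Theory Ser. B} 139 (2019), 267--295.

\bibitem{Zhu} X.~Zhu, A survey on Hedetniemi's conjecture, \emph{Comput. Sci. Rev.} 58 (2025), 100794.

\bibitem{Ziv} R.~T. \v{Z}ivaljevi\'c, WI-posets, graph complexes and $\Z_2$-equivalences, \emph{J. Combin. Theory Ser. A} 111 (2005), 204--223.

\end{thebibliography}

\end{document}
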